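# Free time minimizers are parabolic: a short proof by Poisson averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Luz and Maderna proved that every free time minimizer of the Newtonian $N$-body problem on a half-line, in dimension at least 2, is a completely parabolic motion. We give a short, self-contained proof, the same in all these dimensions. It compares the minimizer with shifted copies of itself and averages the shift against the Poisson kernel of a plane. It does not use Marchal's theorem on collisions or any theorem on final evolutions. The only result quoted beyond basic real analysis is Poisson's formula for a half-space.

## 1. Introduction

Let $E$ be a Euclidean space of dimension $d\ge2$, and fix $N\ge 2$ masses $m_i>0$. For $x=(x_1,\dots,x_N)\in E^N$ put
$$
\|x\|^2=\sum_i m_i|x_i|^2,\qquad U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|},\qquad r(x)=\min_{i<j}|x_i-x_j| .
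$$
The action of an absolutely continuous curve $\gamma:[a,b]\to E^N$ is
$$
A(\gamma)=\int_a^b\Big(\tfrac12\|\dot\gamma\|^2+U(\gamma)\Big)\,dt\in(0,+\infty].
$$
Let $\phi(y,y')$ be the infimum of $A$ over all such curves from $y$ to $y'$, of any duration. Reversing and concatenating curves shows that $\phi$ is symmetric and satisfies the triangle inequality.

A curve $x$ is a *free time minimizer* if $A(x|_{[a,b]})=\phi(x(a),x(b))$ for all $a<b$ in its domain. Collisions are allowed in this definition.

**Theorem A** (da Luz–Maderna [5, Theorem 1]). *Every free time minimizer $x:[t_0,+\infty)\to E^N$ is a completely parabolic motion. That is, for $t>t_0$ it has no collisions and solves Newton's equations, and $\dot x(t)\to0$ as $t\to+\infty$.*

We deduce it from a single inequality.

**Theorem B.** *There is $c>0$, depending only on the masses, such that every free time minimizer $x:[-\tau,\tau]\to E^N$ satisfies*
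$$
r(x(0))\ge c\,\tau^{2/3}.
$$

### Previous proofs

The proof in [5] bounds the growth of the moment of inertia and combines that bound with the following results:

- Marchal's theorem that minimizers have no interior collisions [9, 4, 6], whose classical proof requires isolating a collision and analysing its blow-up;
- Maderna's estimates for $\phi$ [7] and his lemma that the centre of mass is at rest [8];
- two theorems of Pollard on zero-energy motions [11].

Burgos and Maderna [3] generalize Theorem A to all nonnegative energies. They rely on Marchal's theorem and on the Marchal–Saari theory of final evolutions [10].

For $d\ge3$, the shortest route I know comes from recent work of Assouline and Mazzucchelli [1]. For a large class of potentials they prove a uniform version of Marchal's theorem without blow-up [1, Lemma 2.5]. In the Newtonian case, rescaling their lemma gives Theorem B, and hence Theorem A, for $d\ge3$.

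Their proof uses two averaging arguments. The first gives a Hölder bound for $\phi$, and from it a modulus of continuity for minimizers [1, Lemma 2.4]. The second averages a cut-off variation over a sphere. It needs $1/|w|$ to be superharmonic on $E$, which is false in the plane, where $\Delta|w|^{-1}=|w|^{-3}>0$.

### What is new

The contribution is the proof. It covers every $d\ge2$ without any of the results above. It uses one averaging argument, with no cut-off, blow-up, compactness argument or moment of inertia. The absence of collisions and the parabolic escape are proved together.

Averaging over variations is Marchal's idea [9]. As in [1], we replace collision asymptotics by the fact that a close encounter lasts a definite time. The new ingredient is to use **constant shifts distributed according to the Poisson kernel of a plane**.

Averaging against this kernel lowers the Newtonian potential everywhere, even when $d=2$. The kernel has infinite variance, so the usual variations at fixed time would have infinite mean kinetic action. When time is free, however, a shift of size $|z|$ costs only $O(|z|^{1/2})$, and this is integrable against the kernel.

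Below, $C$ denotes positive constants depending only on the masses (and their number). Its value may change from line to line.

## 2. The cost and the gain of a shift

For $z\in E$ write $\hat z=(z,2z,\dots,Nz)\in E^N$. Adding $\hat z$ to a configuration $y$ changes $y_j-y_i$ by $(j-i)z$.

The first lemma is a variant, for these special shifts, of Maderna's Hölder estimate [7].

**Lemma 1 (cost).** *For all $y\in E^N$ and $z\in E\setminus\{0\}$,*
$$
\phi(y,y+\hat z)\le \frac{C\,|z|}{\sqrt{|z|+r(y)}} .
$$
*Moreover, $\phi$ is finite everywhere.*

*Proof.* For $w,v\in E$ with $v\ne0$ we have
$$
\int_0^1\frac{ds}{\sqrt{|w+sv|}}\le\frac{5}{\sqrt{|w|+|v|}} . \tag{1}
$$
Indeed, put $D=(|w|+|v|)/3$. If $|w|\ge2|v|$, then $|w+sv|\ge D$ on $[0,1]$. Otherwise $|v|\ge D$, so $|w+sv|\ge D|s-s_0|$ with $s_0=-\langle w,v\rangle/|v|^2$, and $\int_0^1|s-s_0|^{-1/2}ds\le2\sqrt2$. In both cases (1) follows.

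Following Maupertuis, travel along the segment $\sigma(s)=y+s\hat z$, $0\le s\le1$, with kinetic energy equal to $U$. That is, define time by
$$
dt=\frac{\|\hat z\|}{\sqrt{2U(\sigma(s))}}\,ds .
$$
The coefficient of $ds$ is continuous and vanishes only at the finitely many collisions on the segment. Hence $s(t)$ is continuous, increasing and $C^1$ off a finite set, so it is absolutely continuous. The resulting curve has action
$$
\int 2U\,dt=\|\hat z\|\int_0^1\sqrt{2U(\sigma(s))}\,ds
\le C|z|\sum_{i<j}\int_0^1\frac{ds}{\sqrt{|y_j-y_i+s(j-i)z|}} .
$$
Now (1) gives the stated bound.

Finally, given $y$ and $y'$, the segment from $y+\hat z$ to $y'+\hat z$ has no collisions when $|z|$ is large. So $\phi(y,y')<\infty$ by the triangle inequality. ∎

Fix a two-dimensional subspace $P\subset E$. This is the only use of $d\ge2$. On $P$ consider the probability measure
$$
d\mu(z)=\frac{dz}{2\pi(1+|z|^2)^{3/2}},\qquad\text{which satisfies}\quad \int|z|^{1/2}\,d\mu(z)<\infty .
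$$
Poisson's formula [2, Chapter 7] says that if $f$ is bounded and continuous on the half-space $P\times[0,\infty)$ and harmonic in its interior, then
$$
\int f(z,0)\,d\mu(z)=f(0,1).
$$

For $h>0$ define the averaged potential
$$
U_h(y)=\int U(y+h\hat z)\,d\mu(z).
$$

**Lemma 2 (gain).** *If $y$ has no collisions, then $U_h(y)\le U(y)$. If in addition $r(y)\le h$, then*
$$
U(y)-U_h(y)\ge \frac{m^2}{4h},\qquad\text{where } m=\min_i m_i .
$$

*Proof.* Let $w\in E$, and write $w=p+q$ with $p\in P$ and $q\perp P$. For $\beta>|q|$, the function
$$
f(z,s)=\big(|p+hz|^2+(\beta+hs)^2\big)^{-1/2}
$$
is the Newtonian potential of a point mass lying outside the three-dimensional half-space $P\times[0,\infty)$. It is therefore bounded and harmonic on that half-space, and
$$
\int f(z,0)\,d\mu(z)=f(0,1)\le\frac1{\sqrt{|w|^2+h^2}} .
$$
Letting $\beta\downarrow|q|$, monotone convergence gives
$$
\int\frac{d\mu(z)}{|w+hz|}\le\frac1{\sqrt{|w|^2+h^2}} .
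$$
Apply this with $w=y_j-y_i$ and with $(j-i)h\ge h$ in place of $h$. We obtain
$$
U(y)-U_h(y)\ge\sum_{i<j}m_im_j\left(\frac1{|y_j-y_i|}-\frac1{\sqrt{|y_j-y_i|^2+h^2}}\right).
$$
Every bracket is positive. If $|y_j-y_i|\le h$, the corresponding bracket is at least $(1-2^{-1/2})/|y_j-y_i|\ge1/(4h)$. ∎

## 3. Proofs of the theorems

### Proof of Theorem B

Write $r(t)=r(x(t))$. By Lemma 1 the action of $x$ is finite, so $r(t)>0$ for almost every $t$.

**Step 1: close encounters take time.** For $-\tau\le a<b\le\tau$, slow down $x|_{[a,b]}$ by a factor $\lambda>0$, as in [5]. The new curve has the same endpoints, and its action is
$$
\frac1\lambda\int_a^b\tfrac12\|\dot x\|^2\,dt+\lambda\int_a^bU(x)\,dt .
$$
This is minimal at $\lambda=1$, so the two integrals are equal. Since $a$ and $b$ are arbitrary,
$$
\|\dot x\|^2=2U(x)\le C/r\qquad\text{almost everywhere.} \tag{2}
$$
The function $r$ is Lipschitz on $E^N$. Hence $r(t)$ and $r(t)^{3/2}$ are absolutely continuous, and $|\dot r|\le C\|\dot x\|\le Cr^{-1/2}$ almost everywhere. It follows that
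$$
\big|r(t)^{3/2}-r(t')^{3/2}\big|\le L\,|t-t'| \tag{3}
$$
for all $t,t'$, where $L>0$ depends only on the masses.

**Step 2: little time is spent in close encounters.** Let $-\tau\le a<b\le\tau$, $R=\min\{r(a),r(b)\}$, $h>0$ and $z\in P\setminus\{0\}$. By minimality and the triangle inequality,
$$
A(x|_{[a,b]})\le\phi\big(x(a),x(a)+h\hat z\big)+A\big(x|_{[a,b]}+h\hat z\big)+\phi\big(x(b)+h\hat z,x(b)\big).
$$
The curves $x$ and $x+h\hat z$ have the same velocity, so their kinetic terms cancel. Lemma 1 then gives
$$
\int_a^bU(x)\,dt\le\int_a^bU(x+h\hat z)\,dt+C\sqrt h\,\frac{|z|}{\sqrt{|z|+R/h}} .
$$
Integrate against $\mu$. The integrands are nonnegative, so we may exchange the integrals, and $\int_a^b U_h(x)\,dt$ is finite by Lemma 2. Thus
$$
\int_a^b\big(U(x)-U_h(x)\big)\,dt\le C\sqrt h\int\frac{|z|\,d\mu(z)}{\sqrt{|z|+R/h}} .
$$
Bounding the left side from below by Lemma 2, we get
$$
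\operatorname{meas}\{t\in[a,b]:r(t)\le h\}\le h^{3/2}\,\omega(R/h),
\qquad\text{where}\quad \omega(s)=C\int\frac{|z|\,d\mu(z)}{\sqrt{|z|+s}} . \tag{4}
$$
The function $\omega$ depends only on the masses. It is decreasing, and $0<\omega(0)<\infty$. By dominated convergence, $\omega(s)\to0$ as $s\to\infty$.

**Step 3: compare (3) and (4).** Define $H$ by $H^{3/2}\omega(0)=\tau/2$. By (4) on $[-\tau,\tau]$, the set where $r\le H$ has measure at most $\tau/2$. So there are times $a<0<b$ with $r(a)>H$ and $r(b)>H$.

Fix $M>1$, depending only on the masses, such that $\omega(M)<1/L$. Put $h=H/M$, and suppose that $r(0)^{3/2}\le h^{3/2}/2$.

By (3), $r(t)\le h$ whenever $|t|\le h^{3/2}/(2L)$. This interval lies inside $[a,b]$, because $r(a),r(b)>h$. Then (4) gives
$$
h^{3/2}/L\le h^{3/2}\,\omega(M),
$$
which contradicts the choice of $M$. Therefore
$$
r(0)^{3/2}>\frac{h^{3/2}}2=\frac{\tau}{4M^{3/2}\omega(0)} . \qquad ∎
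$$

### Proof of Theorem A

For $t>t_0$, apply Theorem B to the interval of half-length $t-t_0$ centred at $t$. This gives
$$
r(x(t))\ge c\,(t-t_0)^{2/3}. \tag{5}
$$
In particular there are no collisions for $t>t_0$, so $U$ is smooth near this part of the curve.

The vanishing of the first variation gives Newton's equations $m_i\ddot x_i=\nabla_{x_i}U(x)$ on $(t_0,\infty)$ in the sense of distributions. The right side is continuous, so $x$ is a classical solution there. Hence (2) holds for every $t>t_0$, and with (5) it gives
$$
\|\dot x(t)\|\le C\,(t-t_0)^{-1/3}. \tag{6}
$$
Thus $\dot x(t)\to0$ as $t\to+\infty$. ∎

## 4. Further consequences

Nothing in this section is needed for Theorem A. It shows that the related conclusions of [5] are also recovered.

**No entire minimizers** [5, Theorem 2]. A free time minimizer defined on $\mathbb R$ would satisfy $r(x(0))\ge c\tau^{2/3}$ for every $\tau>0$, which is impossible.

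**Centre of mass and growth.** In Theorem A the total momentum is constant and tends to $0$, so the centre of mass is at rest. Integrating (6) gives $\|x(t)-x(t_0)\|\le C(t-t_0)^{2/3}$. Together with (5), this shows that for large $t$ every mutual distance, and also $\|x(t)\|$, lies between two positive multiples of $t^{2/3}$.

**Exact asymptotics.** Let $I=\|x\|^2$. The Lagrange–Jacobi identity and (2) give $\ddot I=2U=\|\dot x\|^2$. By Cauchy–Schwarz, $\dot I^2\le4I\ddot I$, so $I^{3/4}$ is convex, as observed in [5].

Since $I^{3/4}$ grows linearly, its derivative has a finite positive limit. Hence, for some $\alpha>0$,
$$
I\sim\alpha\,t^{4/3},\qquad \dot I\sim\tfrac43\alpha\,t^{1/3}.
$$
By (5) and (6), the third derivative of $I$ is $2\dot U=O(t^{-5/3})$. So, uniformly for $0<\varepsilon<1$,
$$
\dot I(t+\varepsilon t)-\dot I(t)=2\varepsilon t\,U(x(t))+O(\varepsilon^2t^{1/3}).
$$
Divide by $\varepsilon t^{1/3}$, let $t\to\infty$, and then let $\varepsilon\to0$. This gives $U(x(t))\sim\frac29\alpha\,t^{-2/3}$.
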